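\documentclass{llncs}

\usepackage[ruled]{algorithm2e}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}

\begin{document}

\title{Triadic Consensus Beyond the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Communication and Distortion for Arbitrary Preferences}
\institute{}

\maketitle

\begin{abstract}
A crowd can choose among its own proposals through a sequence of three-person votes. Goel and Lee analyzed such a rule, Triadic Consensus, for participants on a line, and asked how it behaves under general preferences. We determine its worst-case behavior. For every preference profile, it finishes after an expected $O(\sqrt{n}\log n)$ comparisons on average per voter, and some Euclidean profiles require $\Omega(\sqrt{n}/\log n)$. In every metric space, the winner's expected social cost is within a factor $O(\log^3 n)$ of the optimum, and some metrics force a factor $(\log n)^{\Omega(1)}$. The time bound holds no matter how each triad of distinct proposals is decided, and it extends the known bounds for asynchronous 3-Majority to arbitrary fixed tie-breaking. Its proof rests on a single measure on urns that is subinvariant under all such rules.
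\end{abstract}

\section{Introduction}

When thousands of people each submit a proposal, nobody can read them all. One way to reach a decision anyway is to split it into many small decisions, each made by a few people who look at a few proposals.

Triadic Consensus \cite{GL12} does this with an urn. Every participant starts with some balls. Three balls are drawn, each of their owners compares the proposals of the other two, and an owner who collects two votes takes all three balls. The last participant with any balls is elected. If preferences are single-peaked, the winner is close to the median, and the average voter makes $O(\log^2 n)$ comparisons.

Real proposals, however, rarely lie on a line. Goel and Lee named the analysis of richer preferences as their primary open problem: does the rule still have low communication complexity, and does it still converge to a good proposal? Their method, which cuts the line at a point and counts the balls on each side, has no counterpart in general. A proposal can do well against one part of the crowd and badly against another, and a faction can gain an advantage by being small. Such feedback could conceivably keep many proposals alive for an exponentially long time.

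In this paper, we show that it cannot. Whatever the preferences, the average voter makes $O(\sqrt{n}\log n)$ comparisons in expectation, and so sees a vanishing fraction of the proposals. The exponent $1/2$ is optimal, even for participants in a Euclidean space. Thus the polylogarithmic communication of the line does not survive in high dimension.

We also measure the quality of the winner when preferences come from a metric. The urn can drift away from the crowd, because the voters change along with the candidates. We show that this drift is very slow. In the worst case, the winner is worse than the best proposal by a factor $(\log n)^{\Theta(1)}$.

\subsection{Related Work and Our Contributions}

\subsubsection{Decisions by small groups}

Goel and Lee \cite{GL12} proved a total communication bound of $O(N\log^2 N)$ for single-peaked preferences and $N$ balls, and conjectured $O(N\log N)$. They later treated median graphs \cite{GL16}, in a model where a triad may choose a proposal that belongs to none of its members. Fain et al.\ \cite{FGMS17} studied sequential bargaining in the same spaces. Urns have also been used to approach maximal lotteries \cite{LL17,BB24}. There, comparisons are decided by a fixed tournament or electorate, and the aim is a limiting distribution rather than a single survivor. To our knowledge, no polynomial bound was known for Triadic Consensus in general, even in metric spaces.

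\subsubsection{Consensus dynamics}

In 3-Majority \cite{BCNPST17}, an agent samples three opinions and adopts the most frequent one, breaking ties uniformly at random. The result closest to ours is by Cooper et al.\ \cite{CMRSS25}. For $N$ agents and $m$ opinions, they showed that the asynchronous process takes $O(\min\{mN\log^2 N, (N\log N)^{3/2}\})$ steps, and that this is tight up to logarithmic factors. Shimizu and Shiraga \cite{SS25} proved the synchronous analogue. These analyses use the symmetry among opinions, which makes larger opinions grow faster and allows a comparison with the voter model. Neither property holds once preferences break the ties. Doerr et al.\ \cite{DGMSS11} proved logarithmic convergence for a median rule on ordered opinions, which is a synchronous relative of the single-peaked case.

\subsubsection{Cyclic competition}

Two classical ideas lie behind our upper bound. Zero-sum replicator equations preserve a volume with density $\prod_x 1/p_x$, and changes in such volumes can rule out interior attractors \cite{AL84,HS98}. Also, adding a volume-preserving drift to a diffusion cannot lower its principal Dirichlet eigenvalue \cite{BHN05}. Extinction in neutrally stable populations has been studied in statistical physics as well \cite{DF12}. We need an exact finite version of these ideas which remains useful when there are as many species as individuals.

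\subsubsection{Metric distortion}

The distortion of a rule compares the social cost of its winner with the optimum \cite{ABEPS18}. When the voters are the candidates, a uniformly random participant has distortion at most $2$, by the triangle inequality. On a line, Triadic Consensus locates the median far more accurately than a random participant does. We show that in general metrics it can be worse by an unbounded factor.

\subsubsection{Our contributions}

Let each of $n$ participants start with $k$ balls, and let $N=kn$. We prove the following.
\begin{enumerate}
\item For every preference profile, the expected number of comparisons is
\[O(N\min\{n,\sqrt{N}\}\log N).\]
The same bound holds for the number of steps of asynchronous 3-Majority with any fixed tie-breaking. The $O(N\log N)$ conjecture of \cite{GL12} follows as a short corollary.
\item For Euclidean preferences, this bound is tight up to a factor $O(\log^2 N)$ for every $k$, and up to a constant factor for $k\geq n^3$.
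\item In every metric space, the distortion is $O(\log^3 N)$. For $k=1$, it can be $\Omega(\log^{\beta} n)$, where $\beta>0$ is an absolute constant.
\end{enumerate}
Two ideas may be useful elsewhere.
\begin{enumerate}
\item {\it A measure that ignores preferences}. Weight an urn by the product of the reciprocals of its counts. Under this weight, a vote among three distinct labels has the same rate forwards and backwards in time, whoever wins it.
\item {\it Trading distance for time}. A remote proposal loses balls for as long as it is remote. The longer the urn takes to approach it, the longer it needs to recover.
\end{enumerate}

\subsubsection{Outline of the paper}

Section \ref{sec:model} defines the process. Section \ref{sec:time} proves the communication bounds and Sect.\ \ref{sec:distortion} proves the distortion bounds. Section \ref{sec:future} lists open problems. Some calculations are left to the appendices.

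\section{Triadic Rules and Metric Preferences}\label{sec:model}

Throughout, implied constants are absolute, and $o(1)$ refers to $N\to\infty$.

\subsection{Triadic Rules}

A {\it triadic rule} assigns to every set $\{x,y,z\}$ of three distinct labels a probability distribution on $\{x,y,z,\emptyset\}$, where $\emptyset$ stands for a tie. These distributions are arbitrary, but they are fixed in advance. The rule is {\it tie-free} if it never returns $\emptyset$. Algorithm \ref{alg:urn} runs a rule on an urn, and we call each pass through its loop a {\it step}.

\begin{algorithm}[t]
\KwIn{An urn of labeled balls and a triadic rule}
\While{two or more labels are present}{
  Draw three independent uniformly random balls\;
  \eIf{two of the draws carry the same label}{
    Let $w$ be that label\;
  }{
    Draw $w$ from the rule's distribution for the three labels\;
  }
  If $w=\emptyset$, discard the drawn balls; otherwise give them the label $w$\;
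}
\caption{The urn of a triadic rule}
\label{alg:urn}
\end{algorithm}

Triadic Consensus is the rule in which each of $x,y,z$ votes for one of the other two. A participant with two votes wins, and a cycle of votes is a tie. Every preference profile therefore defines a triadic rule, as does any fixed random way of voting. Both tie mechanisms of \cite{GL12} are covered, and a step costs at most six comparisons.

We describe an urn by its vector of counts $c=(c_x)$. We write $|c|=\sum_x c_x$ and $p_x=c_x/|c|$, and let $e_x$ be the unit vector of label $x$. A step that changes $c$ adds to it one of the following {\it moves} $\delta$.
\begin{description}
\item[{\em Majority move}] $\delta=e_x-e_y$. It is caused by the $3c_x^2c_y$ ordered draws that have two labels $x$ and one label $y$.
\item[{\em Voting move}] $\delta=2e_x-e_y-e_z$ or $\delta=-e_x-e_y-e_z$. Each of the $6c_xc_yc_z$ ordered draws with labels $\{x,y,z\}$ causes it with a fixed probability $\omega_\delta$.
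\end{description}
For a tie-free rule, let $\Phi_x(p)$ be the probability that $x$ wins the next step. Then
\begin{equation}\label{eq:drift}
\E[\Delta c_x]=3(\Phi_x(p)-p_x).
\end{equation}

\subsection{Metric Preferences and Distortion}

Suppose that the participants lie in a metric space and prefer closer proposals. Equal distances are ordered by a fixed linear order on pairs of participants. The two ends of the longest side of a triangle then both vote for the third vertex. So the rule is tie-free, and {\it the vertex opposite the longest side wins}.

Let $\cost(x)=\frac1n\sum_y d(x,y)$. The {\it distortion} of an instance is
\[\E[\cost(w)]\,/\min_x\cost(x),\]
where $w$ is the elected participant and $x$ ranges over all participants.

\begin{example}\label{ex:odd}
Place participants $00$, $01$, $10$, $11$ at the corners of a regular tetrahedron, and slightly stretch the two opposite edges $\{00,01\}$ and $\{10,11\}$. View these two edges as factions. Any three distinct participants include a whole faction, and the member of the other faction wins. If one faction holds 60 percent of the balls, and each faction splits its balls evenly, then the larger faction wins only 40 percent of the votes among distinct participants. Voting here works against consensus.
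\end{example}

\section{Triadic Consensus converges for every preference profile}\label{sec:time}

\subsection{Background: Exit times of Markov chains}

We use a standard spectral estimate, whose proof we include. Consider a finite continuous-time Markov chain with jump rates $q(c,c')$ and total rates $q(c)=\sum_{c'\neq c}q(c,c')$. For a positive function $\pi$, define the {\it reversed rates}
\[q^*(c,c')=\frac{\pi(c')\,q(c',c)}{\pi(c)}.\]

\begin{lemma}\label{lem:exit}
Let $D$ be a set of states and let $\tau$ be the time at which the chain leaves $D$. Suppose that $\pi$ and $h$ are positive functions such that, for every $c\in D$,
\begin{equation}\label{eq:criterion}
\sum_{c'\in D\setminus\{c\}}\bigl(q(c,c')+q^*(c,c')\bigr)\frac{h(c')}{h(c)}\leq 2q(c)-2\lambda .
\end{equation}
Then, starting from any $c\in D$, we have $\prob[\tau>t]\leq\sqrt{\pi(D)/\pi(c)}\;e^{-\lambda t}$.
\end{lemma}
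\begin{proof}
Let $Q$ be the generator restricted to $D$, with diagonal entries $-q(c)$, and let $A(c,c')=\sqrt{\pi(c)/\pi(c')}\,Q(c,c')$. For $g=h\sqrt{\pi}$, condition (\ref{eq:criterion}) says that $(A+A^{\top})g\leq-2\lambda g$. The symmetric matrix $A+A^{\top}$ is nonnegative off the diagonal, so its largest eigenvalue has a nonnegative eigenvector. Pairing that eigenvector with $g$ shows that the eigenvalue is at most $-2\lambda$. Differentiating $\|e^{tA}f\|_2^2$ now gives $\|e^{tA}\|_2\leq e^{-\lambda t}$. The claim follows because $\prob[\tau>t]=(e^{tA}\sqrt{\pi})(c)/\sqrt{\pi(c)}$.\qed
\end{proof}

\subsection{A measure that ignores preferences}

Fix an upper bound $N\geq200$ on the number of balls. We run the urn in continuous time by drawing each ordered triple of balls at rate $1/N^2$. Steps then occur at a total rate of at most $N$. Let $r_\delta$ denote the rate of the move $\delta$ at $c$. It equals $3c_x^2c_y/N^2$ for a majority move and $6\omega_\delta c_xc_yc_z/N^2$ for a voting move.

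Set $\eta=N^{-5}$ and define
\[\pi(c)=\prod_{x:\,c_x>0}\frac{\eta^2}{c_x},\qquad h(c)=\prod_{x:\,c_x>0}\frac{c_x^{1/6}}{\eta}.\]
Suppose that $c-\delta$ has the same support as $c$, and that this support contains the labels of $\delta$. The factors $1/c_x$ in $\pi$ cancel against the rates, and we get
\begin{equation}\label{eq:reverse}
q^*(c,c-\delta)=\begin{cases}
r_\delta &\text{for a voting move,}\\
r_\delta\,(1-1/c_x) &\text{for the majority move } e_x-e_y.
\end{cases}
\end{equation}
So in (\ref{eq:criterion}), each vote is paired with its own reversal at the same rate. The first-order effect of the preferences cancels. What remains is the concavity of $h$ and the small deficit of the majority moves.

To quantify these, consider a move whose labels are all present in $c$. Let $H_\pm=h(c\pm\delta)/h(c)$ if $c\pm\delta$ is nonnegative and has the same support as $c$, and let $H_\pm=0$ otherwise. Put $\kappa_\delta=\frac1{12}\sum_{x:\,\delta_x\neq0}c_x^{-2}$.

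\begin{lemma}\label{lem:concave}
Every such move satisfies $H_++H_-\leq2-\kappa_\delta$. The majority move $e_x-e_y$ also satisfies
\[H_++\Bigl(1-\frac1{c_x}\Bigr)H_-\leq2-\kappa_\delta-\frac1{2c_x}.\]
\end{lemma}
\begin{proof}
Let $u_1,u_2,u_3$ be the nonzero ratios $\delta_x/c_x$, padded with a zero if there are only two. If all $|u_i|\leq1$, then the AM-GM inequality gives
\[H_\pm=\prod_{i}(1\pm u_i)^{1/6}\leq\frac13\sum_i\sqrt{1\pm u_i}.\]
The first claim follows from $\sqrt{1+u}+\sqrt{1-u}\leq2-u^2/4$. The only other case is that $\delta_x=2$ and $c_x=1$ for some $x$. Then $H_-=0$ and $H_+\leq3^{1/6}<7/4\leq2-\kappa_\delta$.

If $c_x\geq2$, the second claim follows from the first, since $H_-\geq2^{-1/6}>1/2$. If $c_x=1$, its left side is at most $2^{1/6}$ and its right side is at least $4/3$.\qed
\end{proof}

\begin{lemma}\label{lem:halve}
Start any triadic rule with $m\geq2$ labels and at most $N$ balls. With probability at least $1-N^{-4}$, one of the following happens within time $O(\min\{m,N/m\}\log N)$:
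\begin{enumerate}
\item at most $m/2$ labels remain;
\item at most $N/2$ balls remain;
\item one label holds at least $9/10$ of the balls.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $D$ be the set of urns on these $m$ labels, with at most $N$ balls, in which none of the three events holds. We verify (\ref{eq:criterion}) at a state $c\in D$.

First consider the terms in which the support changes. A forward move that eliminates a label multiplies $h$ by at most $3^{1/6}\eta$, so these terms add up to at most $2\eta N$. If a predecessor $c'$ of $c$ has $j\geq1$ additional labels, then $\pi(c')/\pi(c)\leq3\eta^{2j}$ and $h(c')/h(c)\leq\sqrt2\,\eta^{-j}$. There are at most $m^3\leq N^3$ predecessors, and each has rate at most $N$. So all of these terms together contribute at most $7\eta N^4=7/N$.

By (\ref{eq:reverse}) and Lemma \ref{lem:concave}, the other terms add up to at most
\[2q(c)-\sum_{x\neq y}\frac{3c_xc_y}{2N^2}-\sum_\delta r_\delta\kappa_\delta .\]
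In $D$ we have $|c|>N/2$ and $|c|-c_x>|c|/10$, so the first sum is at least $3/80$. A move changes $c_x$ whenever some but not all of the draws have label $x$. The total rate of such moves is $3c_x(|c|-c_x)|c|/N^2\geq3c_x/40$. By Cauchy-Schwarz,
\[\sum_\delta r_\delta\kappa_\delta\geq\frac1{160}\sum_{x:\,c_x>0}\frac1{c_x}\geq\frac{m^2}{640N}.\]
Since $N\geq200$, condition (\ref{eq:criterion}) holds with $\lambda=(1+m^2/N)/1280$.

Finally, $\pi(D)\leq(1+\eta^2N)^m\leq2^m$ and $\pi(c)\geq N^{-11m}$. Lemma \ref{lem:exit} gives $\prob[\tau>t]\leq N^{6m}e^{-\lambda t}$, and we take $t=(6m+4)(\ln N)/\lambda$.\qed
\end{proof}

The last lemma finishes the process once a label dominates. We state it for a set of labels so that we can reuse it in Sect.\ \ref{sec:distortion}.

\begin{lemma}\label{lem:finish}
Let $F$ be a set of labels such that a label of $F$ wins whenever at least two draws lie in $F$. Suppose that $F$ holds at least $9/10$ of the balls. With probability $1-O(N^{-4})$, within time $30\ln N$, either all balls lie in $F$ or at most $N/2$ balls remain.
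\end{lemma}
\begin{proof}
Let $X$ and $Y$ count the balls inside and outside $F$. Initially $Y\leq N/10$. Stop when $Y=0$, when $Y>N/6$, or when $X+Y\leq N/2$. Until then, $X\geq N/3\geq2Y$. Draws with exactly two labels in $F$ lower $Y$ by one, at rate $3X^2Y/N^2\geq Y/3$. The count $Y$ can rise only when exactly one draw lies in $F$, and then only by one. This happens at rate at most $3XY^2/N^2$, which is at most half of the previous rate.

Hence the stopped processes $2^Y$ and $e^{t/6}Y$ are supermartingales. The first shows that $Y$ exceeds $N/6$ with probability at most $2^{-N/15}$. The second shows that we have not stopped by time $30\ln N$ with probability at most $N^{-4}$.\qed
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:upper}
Every triadic rule, started with $N$ balls and $m$ labels, ends after
\[O(N\min\{m,\sqrt N\}\log N)\]
steps in expectation. For tie-free rules, the bound also holds with probability $1-O(N^{-3})$. In particular, Triadic Consensus with $k=1$ uses $O(n^{3/2}\log n)$ expected comparisons on every preference profile.
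\end{theorem}
\begin{proof}
For bounded $N$ the claim is immediate, since majority moves alone lead to consensus with probability bounded below. So let $N$ be large.

Apply Lemma \ref{lem:halve} repeatedly until its second or third event occurs. The number of labels at least halves between applications. So there are $O(\log N)$ applications, and their time bounds add up to $O(\min\{m,\sqrt N\}\log N)$. If the third event occurs, apply Lemma \ref{lem:finish} to the dominant label. The number of steps by time $t$ is dominated by a Poisson variable of mean $Nt$. Therefore, with probability $1-O(N^{-3})$, within the stated number of steps the process has ended or at most $N/2$ balls remain. A tie-free rule loses no balls, so this proves the second claim.

The estimate holds from every urn with at most $N$ balls and at most $m$ labels. Restarting after each failure turns it into the same bound on the expected number of steps until the process ends or at most $N/2$ balls remain. Summing over $N,N/2,N/4,\ldots$ proves the first claim.\qed
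\end{proof}

The case $m=2$ proves the conjecture of \cite{GL12}.

\begin{corollary}
For single-peaked preferences, Triadic Consensus uses $O(kn\log(kn))$ comparisons in expectation.
\end{corollary}
\begin{proof}
The middle participant wins each triad. As observed in \cite{GL12}, if we cut the axis at any point, then the numbers of balls on the two sides evolve as an urn with two labels. The process ends when all $n-1$ of these urns have ended. By Theorem \ref{thm:upper} and a union bound, this takes $O(N\log N)$ steps with probability $1-O(N^{-2})$, from any initial urn. Restarting gives the bound in expectation.\qed
\end{proof}

The method also applies to the usual model of consensus dynamics. In the {\it one-ball process} of a tie-free rule, the three drawn balls keep their labels, and a fourth, independent and uniformly random ball takes the winning label. This is asynchronous 3-Majority with ties broken by the rule. Appendix \ref{app:supporting} proves the following.

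\begin{theorem}\label{thm:oneball}
The one-ball process of every tie-free triadic rule reaches consensus within $O(N\min\{m,\sqrt N\}\log N)$ steps, in expectation and with probability $1-O(N^{-3})$.
\end{theorem}

\subsection{The bound is tight for Euclidean preferences}\label{sec:lower}

Uniform tie-breaking makes 3-Majority slow \cite{BCNPST17,CMRSS25}, but no metric decides its triads uniformly at random. Instead, we nest copies of Ex.\ \ref{ex:odd}, so that voting restores the balance at every scale.

Let $K=2^J\geq4$, and take the strings $\{0,1\}^J$ as labels. Given three distinct strings, look at the first position where they do not all agree. The {\it odd-one-out rule} elects the string that differs there from the other two. Call an urn {\it balanced} if $1/(2K)\leq p_x\leq2/K$ for every $x$.

\begin{lemma}\label{lem:balanced}
Start the odd-one-out rule with $N/K$ balls of each label. With probability $1-o(1)$, the urn stays balanced for $\Omega(KN/\log N)$ steps if $K^2\leq N$, and for $\Omega(KN\log N)$ steps if $K^4\leq N$.
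\end{lemma}

The proof is in Appendix \ref{app:balanced}.

\begin{theorem}\label{thm:lower}
Let $n\geq4$ be a power of two and let $N=kn$ be large. There are $n$ participants in a Euclidean space on which Triadic Consensus uses
\[\Omega(N\min\{n,\sqrt N\}/\log N)\]
comparisons in expectation. If $k\geq n^3$, it uses $\Omega(Nn\log N)$.
\end{theorem}
\begin{proof}
Let $K=2^J$ be the largest power of two that is at most $\min\{n,\sqrt N\}$. Let $\ell(x,y)$ be the length of the longest common prefix of $x$ and $y$. The $K\times K$ matrix with diagonal entries $1$ and other entries $-\ell(x,y)/(KJ)$ is symmetric and diagonally dominant. It is therefore the Gram matrix of $K$ points in $\mathbb{R}^K$, whose squared distances are $2+2\ell(x,y)/(KJ)$. The longest side of each triangle joins the two strings with the longest common prefix. So the odd one out wins.

Put a cluster of $n/K$ participants very close to each point. Draws from three different clusters are decided by the odd-one-out rule. If two draws share a cluster, the winner lies in that cluster. The cluster counts thus form the urn of Lemma \ref{lem:balanced}. While this urn is balanced, each step draws three different clusters with probability at least $K(K-1)(K-2)/(2K)^3\geq3/64$, and then costs three comparisons. Both bounds follow, since $k\geq n^3$ implies $K=n$ and $K^4\leq N$.\qed
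\end{proof}

\section{Triadic Consensus has polylogarithmic distortion}\label{sec:distortion}

\begin{theorem}\label{thm:distupper}
In every metric space, Triadic Consensus has distortion $O(\log^3N)$.
\end{theorem}
\begin{proof}
Let $o$ be an optimal participant, let $r=\cost(o)$, and let $R_j=200\cdot3^jr$. Every participant is within $Nr$ of $o$, so we may assume that $N$ is large. Let $f_j$ be the fraction of balls whose label is farther than $R_j$ from $o$. Initially $f_j\leq1/200$, by Markov's inequality. Lemma \ref{lem:tails} shows that, in each step,
\begin{equation}\label{eq:tails}
\E[\Delta f_j]\leq\frac{6f_j}{N},\qquad\text{and}\qquad
\E[\Delta f_j]\leq-\frac{2.8f_j}{N}\ \text{ if } f_{j-1}\leq\frac1{100}.
\end{equation}
Define
\[s_0=\lfloor N/10\rfloor,\qquad s_j=s_{j-1}+\bigl\lfloor\min\{0.45s_{j-1},\,(N\ln N)/20\}\bigr\rfloor,\]
and let $J$ be the first index with $s_J\geq2N\ln N$. Since $1.45^3>3$, we have $3^J=O(\log^3N)$.

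Write $f_j=y_j+M_j$, where $M_j$ is a martingale starting at zero and the increments of $y_j$ are the conditional expected increments of $f_j$. The increments of $M_j$ are at most $4/N$ in size. Put $\theta=N^{-1/3}$. By Azuma's inequality, with probability $1-O(N^{-4})$ we have $|M_j|\leq\theta$ for all $j\leq J$ during the first $s_J$ steps. On this event, (\ref{eq:tails}) shows that the upper bound $y_j+\theta$ on $f_j$ grows by a factor of at most $1+6/N$ per step. We prove by induction that $f_j\leq1/100$ during the first $s_j$ steps.

\paragraph{Base Case:} During the first $s_0$ steps, $f_0\leq(1/200+\theta)e^{0.6}\leq1/100$.

\paragraph{Inductive Step:} During the first $s_{j-1}$ steps, the second bound in (\ref{eq:tails}) gives $\Delta y_j\leq-2.8(y_j-\theta)/N$. So at any step $s\leq s_{j-1}$,
\[f_j\leq y_j+\theta\leq e^{-2.8s/N}/200+2\theta.\]
Between steps $s_{j-1}$ and $s_j$, the quantity $y_j+\theta$ grows by a factor of at most $\min\{e^{2.7s_{j-1}/N},N^{0.3}\}$. Hence $f_j\leq1/200+2\theta N^{0.3}\leq1/100$.

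\medskip
Thus $f_J\leq1/100$ during the first $2N\ln N$ steps, except with probability $O(N^{-4})$. As long as $f_J\leq1/100$, the expected number of balls beyond $R_{J+1}$ shrinks by a factor $1-2.8/N$ per step. So the probability that any such ball remains at step $s_J$ is at most $N^{1-5.6}+O(N^{-4})$. Eliminated labels never return, and therefore
\[\E[\cost(w)]\leq r+\E[d(o,w)]\leq r+R_{J+1}+O(N^{-4})\cdot Nr=O(r\log^3N).\]
This proves the theorem.\qed
\end{proof}

\begin{theorem}\label{thm:distlower}
There is a constant $\beta>0$ such that, for all large $n$, some metric on $n$ participants has the following property. With probability $1-o(1)$, Triadic Consensus with $k=1$ elects a participant whose cost is $\Omega(\log^\beta n)$ times the optimum, and to whom 99 percent of the voters prefer one and the same rival.
\end{theorem}
\begin{proof}
We build a ladder of ever smaller groups. Each group takes over the urn from the one below it, and the rungs grow farther apart.

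Let $L$ be the largest odd integer with $T=150\cdot1000^L\leq(\ln n)/100$. Split the participants into layers $A_0,\ldots,A_L$. For $j\geq1$, layer $A_j$ has $4\lceil ne^{-1000^j}/4\rceil$ members. The remaining participants, who are more than 99 percent of the total, form $A_0$. Color each layer as evenly as possible with the four elements of $\mathbb{Z}_2^2$. Fix a subgroup $Z$ of order two and an element $g\notin Z$, and let $\rho=105/104$.

Join two participants by an edge if they lie in the same layer or in consecutive layers. The length of the edge depends on the layers and on the sum $u$ of the two colors:
\begin{center}
\begin{tabular}{l|l}
layers & \ length divided by $\rho^i$\\
\hline
$2i$ and $2i$ & \ $104$\\
$2i$ and $2i+1$ & \ $103$\\
$2i+1$ and $2i+1$\ \ & \ $107$ if $u=g$ and $2i+1<L$; otherwise $102$\\
$2i+1$ and $2i+2$ & \ $101$ if $u\in Z$; otherwise $106$
\end{tabular}
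\end{center}
Let $d$ be the shortest-path metric.

The {\it type} of a participant is its layer and color. The {\it class} of a pair is its two layers and its color sum, and the class determines the distance. Order the classes consistently with distance, and use any refinement of this order to break ties. If two sides $xy$ and $xz$ of a triangle are in the same class, then $y$ and $z$ have the same type. So the types of three distinct participants determine the type of the winner. This rule on types commutes with adding a constant to all colors.

Let $\Psi(p)$ be the distribution of the winning type when three types are drawn independently from $p$. Consider the differential equation
\begin{equation}\label{eq:ode}
p'=3(\Psi(p)-p),
\end{equation}
started with mass $e^{-1000^j}$ on each layer $j\geq1$, the rest on layer $0$, and uniform colors in every layer. By Lemma \ref{lem:climb}, its solution has mass at least $0.999$ on $A_L$ at time $T$. By Lemma \ref{lem:fluid} in Appendix \ref{app:supporting}, the urn follows this solution up to an error $o(1)$, with probability $1-o(1)$. So $A_L$ comes to hold $9/10$ of the balls. By Lemma \ref{lem:ladder}, $A_L$ wins whenever two draws lie in it. Lemma \ref{lem:finish} then shows that the elected participant lies in $A_L$ with probability $1-o(1)$.

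A participant of $A_0$ is within $107(j+1)\rho^j$ of all of $A_j$, and so has cost $O(1)$. The distance between $A_0$ and $A_L$ is at least $101\rho^{(L-1)/2}$. Since $L\geq\log_{1000}\ln n-O(1)$, this is $\Omega(\log^\beta n)$ for $\beta=\frac12\log_{1000}\rho$. In particular, everyone in $A_0$ prefers any fixed member of $A_0$ to the winner.\qed
\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:tails}
The bounds (\ref{eq:tails}) hold for every urn.
\end{lemma}
\begin{proof}
The number of balls beyond $R_j$ rises by at most two in a step, and only if some draw is beyond $R_j$. This gives the first bound.

Suppose that $x$ is beyond $R_j$ and the other draws $y,z$ are within $R_{j-1}$. Then $d(x,y)>2R_{j-1}\geq d(y,z)$, so $x$ loses and the count falls by one. This case has probability $3f_j(1-f_{j-1})^2$. A rise therefore needs one draw beyond $R_j$ and another beyond $R_{j-1}$, which has probability at most $6f_jf_{j-1}$. For $f_{j-1}\leq1/100$, the expected change in the count is at most $(0.12-3\cdot0.99^2)f_j\leq-2.8f_j$.\qed
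\end{proof}

\begin{lemma}\label{lem:ladder}
The metric of Theorem \ref{thm:distlower} has the following properties, for three distinct participants.
\begin{enumerate}
\item If $x\in A_i$, $y\in A_j$, and $z\in A_l$, with $i<j\leq l$ and $l\geq i+2$, then $x$ loses.
\item Let the colors be independent and uniform. One participant of $A_{j+1}$ beats two of $A_j$ with probability at least $1/2$. One participant of $A_j$ beats two of $A_{j+1}$ with probability at most $1/4$, and never if $j+1=L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\sigma=\rho^{\lfloor j/2\rfloor}$. An edge whose lower layer is $j$ has length at most $107\sigma$. An edge whose lower layer is at least $j-2$ has length at least $100\sigma$. In particular, every edge is a shortest path.

For the first claim, it suffices to show that $d(x,z)>d(y,z)$. Take a shortest path from $x$ to $z$. If $j=l$, it crosses from $A_{j-2}$ to $A_{j-1}$ and from $A_{j-1}$ to $A_j$, so its length is at least $200\sigma>d(y,z)$. If $j<l$, let $v$ be its first vertex in $A_{j+1}$. In the same way, $d(x,v)\geq200\sigma>d(y,v)$, and the triangle inequality finishes the argument.

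For the second claim, recall that the lone participant wins exactly when the edge between the other two is the longest. We measure lengths in units of $\sigma$.

If $j$ is even, both edges between the layers have length $103$. An edge inside $A_j$ has length $104$, so the lone upper participant always wins. The lone lower participant wins only when the edge inside $A_{j+1}$ has length $107$. This has probability $1/4$, or $0$ if $j+1=L$.

If $j$ is odd, let $u$ and $v$ be the color sums on the two edges between the layers. They are independent and uniform, and the third edge has sum $u+v$. The lone upper participant wins if $u+v=g$ or if $u,v\in Z$. These events are disjoint, and each has probability $1/4$. An edge inside $A_{j+1}$ has length $105$, so the lone lower participant wins only if $u,v\in Z$.\qed
\end{proof}

\begin{lemma}\label{lem:climb}
The solution of (\ref{eq:ode}) has mass at least $0.999$ on $A_L$ at time $T$.
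\end{lemma}
\begin{proof}
By symmetry, the colors stay uniform within each layer. Let $a_j$ be the mass of $A_j$ and let $C_j=a_0+\cdots+a_j$. A layer can win only if it is drawn, so $-3a_j\leq a_j'\leq6a_j$. Lemma \ref{lem:ladder} gives two sharper bounds.

First, the winner lies in $A_0\cup\cdots\cup A_j$ with probability at most $\frac34C_j+3C_j^2$. Hence
\begin{equation}\label{eq:decay}
C_j'\leq-\tfrac38C_j\qquad\text{whenever } C_j\leq\tfrac1{24}.
\end{equation}
Second, write $a=a_j$ and $b=a_{j+1}$. The winner lies in $A_{j+1}$ with probability at least $b^3+\frac94ab^2+\frac32a^2b$. Hence
\begin{equation}\label{eq:grow}
b'\geq3b\bigl((a+b)^2-1+a(a+b)/4\bigr).
\end{equation}

Let $t_0=0$ and $t_j=150\cdot1000^j$ for $j\geq1$. We show by induction that $C_{j-1}\leq0.001$ at all times $t\geq t_j$. This is trivial for $j=0$, and for $j=L$ it is the lemma.

Assume it for some $j<L$. Up to time $t_{j+1}$, the layers above $A_{j+1}$ have total mass at most $\sum_{i\geq j+2}\exp(6t_{j+1}-1000^i)\leq0.001$. So $a+b\geq0.998$ during $[t_j,t_{j+1}]$. As long as $C_j>1/24$ in this interval, we also have $a\geq0.04$, and (\ref{eq:grow}) gives $b'\geq b/100$. Moreover,
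\[b(t_j)\geq\exp(-1000^{j+1}-3t_j)\geq\exp(-1.45\cdot1000^{j+1}).\]
Since $b\leq1$, the mass $C_j$ must be at most $1/24$ by time $t_j+145\cdot1000^{j+1}$. By (\ref{eq:decay}), it is at most $0.001$ after $10$ more units of time, and it stays so. This happens before $t_{j+1}$.\qed
\end{proof}

\section{Future Directions}\label{sec:future}

\paragraph{Fixed dimension} For $k=1$, the instances of Theorem \ref{thm:lower} have dimension about $\sqrt n$. The simulations in \cite{GL12} suggest $O(\log n)$ comparisons per voter in the plane. Our results neither prove nor refute this. It is also open whether the distortion is bounded in every fixed dimension.

\paragraph{Logarithmic factors} For $k=1$, a factor $\log^2n$ separates our two communication bounds. The exponents in Theorems \ref{thm:distupper} and \ref{thm:distlower} are far apart, and we have not tried to optimize either one.

\paragraph{Strategic voters} Theorem \ref{thm:upper} allows voters to misreport, provided that the distribution of a triad's outcome does not depend on the state or history of the urn. This includes the quasi-truthful strategies of \cite{GL12}. We do not know how long an equilibrium can last when the outcomes do depend on the urn.

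\paragraph{Larger groups} The cancellation in (\ref{eq:reverse}) holds for votes among any number of distinct labels. In larger groups, however, repeated labels occur in many more patterns. It would be useful to know which treatments of these patterns guarantee fast consensus for all preferences.

\appendix

\section{Proof of Lemma \ref{lem:balanced}}\label{app:balanced}

\subsection{Preliminaries}

For a string $u$ of length at most $J$, write $x\in u$ if the label $x$ begins with $u$, and let $p_u=\sum_{x\in u}p_x$. Let $u^{(j)}$ be the first $j$ bits of $u$ with the last of them flipped, and let $S=\sum_xp_x^2$.

Among three distinct labels, $x$ wins exactly when the other two begin with the same $x^{(j)}$. Therefore
\[\Phi_x=p_x^3+3p_x^2(1-p_x)+3p_x\Bigl(\sum_{j=1}^Jp_{x^{(j)}}^2-S+p_x^2\Bigr).\]
By (\ref{eq:drift}),
\begin{equation}\label{eq:odddrift}
\frac{\E[\Delta p_x]}{p_x}=\frac3N\bigl(U_x+3(p_x-S)\bigr),\qquad
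U_x=3\sum_{j=1}^Jp_{x^{(j)}}^2+p_x^2-1.
\end{equation}

\subsection{Part A: If $K^2\leq N$}

Stop the process when the urn first becomes unbalanced. Downward induction on $|u|$, using the expansion of $(p_{u0}+p_{u1})^3$, shows that
\[\sum_{x\in u}p_x\Bigl(3\sum_{j>|u|}p_{x^{(j)}}^2+p_x^2\Bigr)=p_u^3.\]
In a balanced urn, $p_x$ and $S$ are $O(1/K)$. So (\ref{eq:odddrift}) gives
\[\frac{\E[\Delta p_u]}{p_u}=\frac3N\Bigl(3\sum_{j\leq|u|}p_{u^{(j)}}^2+p_u^2-1+O(1/K)\Bigr).\]

For a string $v$ of length $j<J$, let $L_v=\ln(p_{v0}/p_{v1})$. A step changes $L_v$ with probability $O(2^{-j})$, and by an amount $O(2^j/N)$. Both the conditional variance of $\Delta L_v$ and the expected error from linearizing the logarithms are thus $O(2^j/N^2)$. Since $2^j\leq K\leq N/K$,
\begin{equation}\label{eq:restore}
\E[\Delta L_v]=\frac6N\bigl(p_{v1}^2-p_{v0}^2\bigr)+O\Bigl(\frac1{KN}\Bigr).
\end{equation}
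The first term has the sign opposite to $L_v$.

Run for $\gamma KN/\ln N$ steps, where $\gamma$ is a small constant. The martingale part of $L_v$ has total conditional variance at most $V=O(\gamma2^{j-J}/\ln N)$, and its increments are bounded by $b=O(2^{j-J}/\sqrt N)$. By Freedman's inequality \cite{F75}, its absolute value ever exceeds $a$ with probability at most $2\exp(-a^2/(2V+2ab/3))$. Take $a=C\sqrt\gamma\,2^{(j-J)/2}$, for a large absolute constant $C$. For large $N$ this probability is at most $N^{-2}$. So, with probability $1-o(1)$, there is no such deviation for any $v$.

On this event, sum (\ref{eq:restore}) from the last step at which $L_v$ was zero or had the opposite sign. At all times up to and including the stopping step, we get
\[|L_v|\leq2a+O(b)+O(\gamma/\ln N).\]
Now $Kp_x$ is a product of factors $2/(1+e^{\pm L_v})$, one for each proper prefix $v$ of $x$. Summing over these $J=O(\log N)$ prefixes,
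\[|\ln(Kp_x)|\leq\sum_v|L_v|=O(\sqrt\gamma)+o(1).\]
For small $\gamma$ this is less than $\ln2$, so the process has not stopped.

\subsection{Part B: If $K^4\leq N$}

Put $z_x=Kp_x-1$, and define
\[G=-\sum_x\ln(Kp_x)=\sum_x\bigl(z_x-\ln(1+z_x)\bigr).\]
Initially $G=0$, and we stop when $G>1/20$. Until then $|z_x|\leq1/2$ for every $x$, so the urn is balanced and $\sum_xz_x^2\leq3G$.

By Cauchy-Schwarz, $S\geq1/K$ and
\[\sum_xp_{x^{(j)}}^2=2^{J-j}\sum_{|u|=j}p_u^2\geq K4^{-j}.\]
Since $3\sum_{j=1}^J4^{-j}=1-K^{-2}$, it follows that $\sum_xU_x\geq0$. We also have
\[\sum_x(S-p_x)=KS-1=\frac1K\sum_xz_x^2\leq\frac{3G}K.\]
Every move has $\sum_x\delta_x^2\leq6$, and every count is at least $N/(2K)$. Using (\ref{eq:odddrift}) and the bound $-\ln(1+s)\leq-s+s^2$ for $|s|\leq1/2$, we obtain
\[\E[\Delta G]\leq\frac{27G}{KN}+\frac{24K^2}{N^2}\leq\frac{27}{KN}\Bigl(G+\frac{K^3}N\Bigr).\]
So the stopped process $e^{-27t/(KN)}(G+K^3/N)$ is a nonnegative supermartingale in the step number $t$. The probability of stopping within $t=KN(\ln N)/200$ steps is at most
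\[20\,\frac{K^3}N\,e^{27t/(KN)}\leq20N^{-1/4+27/200}=o(1).\]
This completes the proof of Lemma \ref{lem:balanced}.\qed

\section{Supporting Proofs}\label{app:supporting}

\begin{proof}[of Theorem \ref{thm:oneball}]
Let steps occur at rate $N$. It suffices to establish Lemma \ref{lem:halve}, and Lemma \ref{lem:finish} for a single label, when $N$ is large. We keep the same $\pi$, $h$, and $D$. The terms of (\ref{eq:criterion}) in which the support changes are bounded as before.

The moves are now $\delta=e_x-e_u$ with $x\neq u$. Write $\Phi_x=p_x\varphi_x$, where
\[\varphi_x(p)=p_x^2+3p_x\sum_{y\neq x}p_y+6\sum_{\{y,z\}\not\ni x}\omega_{2e_x-e_y-e_z}\,p_yp_z\]
is a homogeneous quadratic. The rate of the move is $r_\delta=c_up_x\varphi_x(p)$. Define $r_\delta^*=c_up_x\varphi_x(p-\delta/N)$. This equals $q^*(c,c-\delta)$ whenever $H_-\neq0$. The first and second partial derivatives of $\varphi_x$ are at most $6$ on the simplex, so
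\[r_\delta-r_\delta^*=p_xp_u\bigl((\partial_x-\partial_u)\varphi_x+O(1/N)\bigr)=O(p_xp_u).\]
We have $\partial_x\varphi_x=3-p_x$. Euler's identity gives $\sum_up_u\partial_u\varphi_x=2\varphi_x$, and $\sum_xp_x\varphi_x=1$ because the rule is tie-free. Hence, in $D$,
\[\sum_\delta(r_\delta-r_\delta^*)=1-\sum_xp_x^2+O(1/N)\geq\frac1{10}-O(1/N).\]
Also $|1-H_-|\leq1/c_x+1/c_u$. By Lemma \ref{lem:concave},
\[\sum_\delta(r_\delta H_++r_\delta^*H_-)\leq2q(c)-\sum_\delta r_\delta\kappa_\delta-\frac1{10}+O(m/N).\]
Label $u$ loses balls at rate $c_u(1-\Phi_u)\geq c_u(1-p_u)^3\geq c_u/1000$. So $\sum_\delta r_\delta\kappa_\delta=\Omega(m^2/N)$, as before. Since $m/N\leq(1+m^2/N)/\sqrt N$, condition (\ref{eq:criterion}) holds with $\lambda=\Omega(1+m^2/N)$. Lemma \ref{lem:halve} follows.

For Lemma \ref{lem:finish}, let $y=Y/N\leq1/6$. The dominant label loses a step with probability at most $3y^2$. So $Y$ falls by one at rate at least $11Y/12$, and rises by one at rate at most $3y(1-y)Y\leq5Y/12$. The same two supermartingales apply.\qed
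\end{proof}

The last lemma is the usual differential equation approximation \cite{DN08}, over a time that grows logarithmically.

\begin{lemma}\label{lem:fluid}
In the instance of Theorem \ref{thm:distlower}, let $\hat p(t)$ be the distribution of the types of the balls after $\lfloor nt\rfloor$ steps, and let $p(t)$ solve (\ref{eq:ode}). With probability $1-o(1)$, we have $\|\hat p(T)-p(T)\|_1\leq n^{-1/5}$.
\end{lemma}
\begin{proof}
A step follows the rule on types unless two draws have the same label. This exception has probability at most $3S$, where $S=\sum_x(c_x/n)^2$ and $x$ ranges over participants. A win by $x$ has probability at most $3c_x/n$, and it raises $\sum_xc_x^2$ by at most $8c_x$. So $\E[S]$ grows by a factor of at most $1+24/n$ per step. Up to time $T\leq(\ln n)/100$, it is at most $e^{24T}/n\leq n^{-3/4}$.

We can therefore write
\[\hat p(t)=p(0)+\int_0^t3\bigl(\Psi(\hat p(s))-\hat p(s)\bigr)\,\mathrm{d}s+\xi(t),\]
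where the error $\xi$ has three parts. Rounding contributes $O(L/n)$ in $\ell_1$. The drift from exceptional steps contributes $O(Tn^{-3/4})$ in expectation. The rest is a martingale with $4(L+1)$ coordinates and increments $O(1/n)$. By Doob's inequality, its expected maximum norm is $O(L\sqrt{T/n})$. So $\sup_{t\leq T}\|\xi(t)\|_1\leq n^{-1/3}$ with probability $1-o(1)$.

The map $\Psi$ is $3$-Lipschitz in $\ell_1$ on the simplex, because it is the law of a function of three independent draws. The vector field in (\ref{eq:ode}) is thus $12$-Lipschitz. Gronwall's inequality bounds the final error by $n^{-1/3}e^{12T}\leq n^{-1/5}$.\qed
\end{proof}

\end{document}
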